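\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the optimal $L^2$ extension theorem]
{A minimization problem and a short proof of the optimal
$L^2$ extension theorem of Guan and Zhou}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ohsawa's generalized $L^2$ extension theorem with the
optimal constant $1+1/\delta$ of Guan and Zhou, both for non-smooth polar
functions and for vector bundles. The extension is obtained by minimizing an
explicit quadratic functional, and its norm is bounded by one application of
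H\"ormander's untwisted estimate.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction and background}

By Cartan's theorem B, a holomorphic section of a vector bundle over a closed
submanifold of a Stein manifold always has a global extension. The $L^2$
extension problem asks how small the norm of such an extension can be made.

\subsubsection{The optimal constant problem}
Ohsawa and Takegoshi \cite{OT} found the first uniform bound, and Ohsawa \cite{O}
later gave a general formulation in terms of polar functions. For hypersurfaces
the best constant is due to B\l ocki \cite{Bl} and Guan--Zhou \cite{GZ0}. Guan
and Zhou \cite{GZ} then determined it in Ohsawa's setting, and deduced a
conjecture of Ohsawa and the extended Suita conjecture; see also \cite{GZ2}.

\subsubsection{Earlier proofs}
The original method cuts off an extension near the submanifold and corrects it
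by solving a $\dbar$-equation. It uses either a twisted Bochner--Kodaira
inequality or, following Chen \cite{Ch}, H\"ormander's estimate with a change of
weight. The sharp constant then comes from a nonlinear system of ODEs
\cite{Bl,GZ}.

Berndtsson and Lempert \cite{BL} gave a proof based on Berndtsson's theorem on
the curvature of direct images \cite{Be}. It was developed in \cite{Le,NW} and
shortened by Hosono \cite{Ho}, whose version, for plurisubharmonic weights on
domains in $\mathbb C^n$, is the simplest earlier proof we know. Besides
Berndtsson's theorem, it needs a dual description of the minimal norm, a dense
family of functionals, and a growth bound for their norms along a family of
weights. In \cite{BL} the version with a parameter $\delta$ takes a further
construction on a Hartogs domain. Sharp extension theorems have also been derived
from $L^2$ division estimates \cite{Ta,LMNZ}.

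\subsubsection{Ohsawa's setting}
Let $M$ be a complex manifold of dimension $n$ with a continuous volume form
$dV_M$. Let $S\subset M$ be a closed complex submanifold, and let $S_{n-k}$,
$1\le k\le n$, be its part of codimension $k$. The pair $(M,S)$ satisfies
\emph{condition} (ab) if there is a closed set $X\subset M$ with two properties:
\begin{enumerate}
\item[(a)] for each coordinate neighborhood $V$, every $L^2$ holomorphic function
on $V\setminus X$ extends holomorphically to $V$ with the same $L^2$ norm;
\item[(b)] $M\setminus X$ is Stein and meets every component of $S$.
\end{enumerate}

The class $\#(S)$ consists of the upper semicontinuous functions
$\Psi:M\to[-\infty,0)$ such that $\Psi^{-1}(-\infty)$ is a closed set containing
$S$ and, near each point of $S_{n-k}$,
\begin{equation}\label{pole}
\Psi=k\log(|z_1|^2+\dots+|z_k|^2)+O(1)
\end{equation}
in some coordinates in which $S=\{z_1=\dots=z_k=0\}$. Let $dV_M[\Psi]$ be
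Ohsawa's measure on $S$ \cite{O,GZ}, and let $\mu$ be the measure equal to
$\frac{\pi^k}{k!}\,dV_M[\Psi]$ on $S_{n-k}$. We use only the inequality by which
this measure is defined: there is a neighborhood $U$ of $S$ such that
\begin{equation}\label{measure}
\limsup_{t\to\infty}\int_{\{-t-1<\Psi<-t\}}g\,e^{-\Psi}\,dV_M\le\int_S g\,d\mu
\end{equation}
for all continuous $g\ge0$ with compact support in $U$. (The definition in
\cite{GZ} is worded with $U=M$; any $U$ will do here.)

Let $(E,h)$ be a Hermitian holomorphic vector bundle. For a section
$u=v\otimes e$ of $K_M\otimes E$ one sets
$|u|_h^2\,dV_M=i^{n^2}h(e,e)\,v\wedge\bar v$. This measure does not depend on
$dV_M$, so we omit $dV_M$ from integrals of $|u|_h^2$ over open sets.

\subsection{Main results}

We prove the two main theorems of \cite{GZ} together. Case (I) below is their
Main theorem~1, and case (II) is their Main theorem~2.

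\begin{theorem}[Guan--Zhou]\label{main}
Let $(M,S)$ satisfy condition {\rm(ab)}, let $\Psi\in\#(S)$ and $\delta>0$.
Assume one of the following.
\begin{enumerate}
\item[(I)] $E$ is the trivial line bundle, $h=e^{-\varphi}$ with $\varphi$
continuous, and $\varphi+\Psi$ and $\varphi+(1+\delta)\Psi$ are plurisubharmonic.
\item[(II)] $h$ is smooth on $M$, $\Psi$ is smooth on $M\setminus S$, and
$he^{-\Psi}$ and $he^{-(1+\delta)\Psi}$ are Nakano semipositive on $M\setminus S$.
\end{enumerate}
Then every holomorphic section $f$ of $(K_M\otimes E)|_S$ with
\[
\|f\|_S^2:=\sum_{k=1}^n\frac{\pi^k}{k!}\int_{S_{n-k}}|f|_h^2\,dV_M[\Psi]<\infty
\]
extends to a holomorphic section $F$ of $K_M\otimes E$ on $M$ with
\[
\int_M|F|_h^2\le\Big(1+\frac1\delta\Big)\|f\|_S^2 .
\]
\end{theorem}

\begin{remark}\label{sharp}
In both cases the constant $1+1/\delta$ is optimal.
\end{remark}

The analytic content of the proof is Proposition \ref{key}. There we minimize a
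quadratic functional and apply H\"ormander's estimate to the Euler equation of
the minimizer. The rest consists of smoothing and normal families. The argument
has no twisted estimate, no cut-off $\dbar$-equation and no nonlinear ODE, and it
uses neither direct images nor dual norms. It treats finite $\delta$,
non-plurisubharmonic $\varphi$ and $\Psi$, and vector bundles directly.

Several ingredients come from earlier work. Moving an orthogonality relation from
one weight to another is the device of Berndtsson--Charpentier \cite{BC}, used
for extension in \cite{Ch,Bl}. Applying H\"ormander's estimate to a holomorphic
section multiplied by a derivative of the weight is the central step of
\cite{Be}. Comparing a minimal extension with one fixed extension appears in
\cite{Ho}, after \cite{MV}. Residue norms written as limits of $\eps$ times an
integral appear in \cite{Cha}. Our functions $A$ and $B$ are perturbations of the
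functions $e^{-u}$ and $se^{-u}$ obtained from the ODEs of \cite{GZ}. What we
believe to be new is the functional \eqref{Q}, together with the way the identity
\eqref{identity} turns its minimality into the sharp estimate.

\section{Some lemmas used in the proof}

\subsection{H\"ormander's estimate}

We use the following standard form of the $L^2$ existence theorem
(\cite{Hor}, \cite[Th\'eor\`eme 4.1]{D1}, \cite[Chapter VIII, \S6]{D2}).
Let $\Omega$ be a Stein manifold with a K\"ahler metric, let $(E,H)$ be Nakano
semipositive, and put $R=[i\Theta_H,\Lambda]$. Let $\lambda$ be a smooth
$\dbar$-closed $E$-valued $(n,1)$-form. Suppose that
$|\langle\lambda,\alpha\rangle|^2\le q\,\langle R\alpha,\alpha\rangle$ pointwise
for all $(n,1)$-forms $\alpha$, where $q\ge0$ is integrable. Then
$\dbar w=\lambda$ has a solution with $\int|w|_H^2\le\int q$.

\begin{lemma}\label{hormander}
Let $\Omega$ be Stein, and let $\psi$ and $\rho\ge0$ be smooth real functions with
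$i\Theta_H\ge\rho\,i\partial\psi\wedge\dbar\psi\otimes\mathrm{Id}$ in the sense
of Nakano. Let $v$ and $F$ be smooth sections of $K_\Omega\otimes E$ with
$\dbar v=\rho\,\dbar\psi\wedge F$. If $v$ belongs to $L^2(H)$ and is orthogonal to
the holomorphic sections in $L^2(H)$, then
\[
\int_\Omega|v|_H^2\le\int_\Omega\rho\,|F|_H^2 .
\]
\end{lemma}

\begin{proof}
Assume that the right side is finite. If $T$ is the pointwise adjoint of
$\dbar\psi\wedge{}$, then
\[
|\langle\dbar v,\alpha\rangle|^2\le\rho|F|^2\cdot\rho|T\alpha|^2
\le\rho|F|^2\langle R\alpha,\alpha\rangle .
\]
So $\dbar w=\dbar v$ has a solution with $\int|w|_H^2\le\int\rho|F|_H^2$. Since
$w-v$ is holomorphic and square integrable, it is orthogonal to $v$. Hence
$\int|v|_H^2\le\int|w|_H^2$.
\end{proof}

\subsection{Two auxiliary functions}

Put $a=1+1/\delta$ and fix $0<\eps<1$. For $x\le0$ define
\[
A(x)=ae^{\eps x}-e^x,\qquad B(x)=\frac1{\delta^2}+\int_x^0A(y)\,dy,\qquad
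\chi=-\log B .
\]
Clearly $0<A\le ae^{\eps x}$, $B\ge\delta^{-2}$ and $\chi'=A/B$.

\begin{lemma}\label{calculus}
We have $\chi''>0$, $0<\chi'\le\delta$, and
\begin{equation}\label{identity}
(\chi'^2-\chi'')B+\eps A=(1-\eps)e^x .
\end{equation}
\end{lemma}

\begin{proof}
The identity holds because $(\chi'^2-\chi'')B=B''=-A'$. The function
\[
\kappa=\frac{A'}A=\eps-\frac{1-\eps}{ae^{-(1-\eps)x}-1}
\]
is decreasing, so $(A+\kappa B)'=\kappa'B\le0$. At $x=0$ we have $A=\delta B$ and
$\kappa=\eps-(1-\eps)\delta>-\delta$. Therefore $A+\kappa B>0$ for all $x\le0$.
It follows that $\chi''=A(A+\kappa B)/B^2>0$ and $\chi'\le\chi'(0)=\delta$.
\end{proof}

\subsection{Stein manifolds and polar functions}

In this subsection $M$ is Stein and the data are those of Theorem \ref{main}.
Besides Cartan's theorems, we use two classical facts. A Stein manifold embeds as
a closed submanifold of some $\mathbb C^N$, and is then a holomorphic retract of
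a neighborhood \cite[Chapters VII and VIII]{GR}. The sheaf $\mathcal I(\phi)$ of
holomorphic germs $g$ with $|g|^2e^{-\phi}$ locally integrable is coherent when
$\phi$ is plurisubharmonic \cite{Na}.

\begin{lemma}\label{abel}
The section $f$ has a holomorphic extension $G$ to $M$ such that, for every open
set $D\Subset M$,
\[
\limsup_{\eps\to0}\ \eps\int_D|G|_h^2\,e^{-(1-\eps)\Psi}\le\|f\|_S^2 .
\]
\end{lemma}

\begin{proof}
We choose an extension $G$ with $|G|_h^2e^{-\Psi}$ locally integrable on
$M\setminus S$. In case (II) any extension will do. In case (I), $\Psi$ may have
poles away from $S$. Let $\mathcal J$ be the coherent sheaf equal to the ideal of
$S$ near $S$ and to $\mathcal I(\varphi+\Psi)$ off $S$; the two agree on the
overlap by \eqref{pole}. Then $f$, extended by zero, is a section of
$\mathcal O(K_M)\otimes\mathcal O/\mathcal J$, and theorem B lifts it to the
required $G$.

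Take a continuous function $0\le\theta\le1$ with compact support in $U$, equal to
$1$ near $S\cap\overline D$. The integral of
$(1-\theta)|G|_h^2e^{-(1-\eps)\Psi}$ over $D$ is bounded independently of $\eps$,
so it does not contribute to the limit. Put $g=\theta|G|_h^2$, and let $m(t)$ be
the integral on the left of \eqref{measure}. For $x<0$,
\[
e^{\eps x}\le\int_{-x-1}^{-x}e^{-\eps t}\,dt
=\int_{-1}^\infty e^{-\eps t}\,\mathbf 1_{\{-t-1<x<-t\}}\,dt .
\]
Since $\Psi$ is finite almost everywhere, Fubini's theorem gives
\[
\eps\int_M g\,e^{-(1-\eps)\Psi}\,dV_M\le\eps\int_{-1}^\infty e^{-\eps t}m(t)\,dt .
\]
The function $m$ is locally bounded. So the upper limit of the right side as
$\eps\to0$ is at most $\limsup_{t\to\infty}m(t)$, and this is at most
$\|f\|_S^2$ by \eqref{measure}.
\end{proof}

\section{Proofs of the main results}

\subsection{The minimization problem}

\begin{proposition}\label{key}
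Let $\Omega$ be a Stein manifold and $\psi<0$ a smooth function on $\Omega$. Let
$H$ be a smooth metric on $E\to\Omega$ such that $H$ and $He^{-\delta\psi}$ are
Nakano semipositive. Let $0<\eps<1$, and let $G$ be a holomorphic section of
$K_\Omega\otimes E$ with $J:=a\int_\Omega|G|_H^2e^{\eps\psi}<\infty$. Then there
is a holomorphic section $F$ with
\begin{equation}\label{two}
(1-\eps)\int_\Omega|F|_H^2\,e^{\psi}\le\eps J,\qquad
\eps\int_\Omega|F-G|_H^2\le\delta^2J .
\end{equation}
\end{proposition}

\begin{proof}
Throughout, $A$, $B$, $\chi'$ and $\chi''$ are evaluated at $\psi$. Let
$\|\cdot\|$ be the $L^2$ norm of the metric $HB=He^{-\chi(\psi)}$, and let
$\mathcal H$ be the Hilbert space of holomorphic sections for which it is finite.
For $u\in\mathcal H$ put
\begin{equation}\label{Q}
Q(u)=\int_\Omega|G+u|_H^2\,A+\eps\|u\|^2 .
\end{equation}
Since $A\le\delta B$, the quadratic part of $Q$ is the square of an equivalent
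norm on $\mathcal H$, and its linear part is continuous. So $Q$ has a minimizer
$u$. Set $F=G+u$. From $Q(u)\le Q(0)\le J$ and $B\ge\delta^{-2}$ we get the
second inequality in \eqref{two}.

The Euler equation of $Q$ is $\int_\Omega\langle AF+\eps Bu,w\rangle_H=0$ for all
$w\in\mathcal H$. In other words,
\[
v:=\chi'F+\eps u\quad\text{is orthogonal to $\mathcal H$ in }L^2(HB).
\]
Here $v\in L^2(HB)$ because $\chi'^2B\le\delta A$. We have
$\dbar v=\chi''\,\dbar\psi\wedge F$. Moreover, since $0<\chi'\le\delta$,
\[
i\Theta_{HB}=\Big(1-\frac{\chi'}\delta\Big)i\Theta_H
+\frac{\chi'}\delta\,i\Theta_{He^{-\delta\psi}}
+\chi''\,i\partial\psi\wedge\dbar\psi\otimes\mathrm{Id}
\ \ge\ \chi''\,i\partial\psi\wedge\dbar\psi\otimes\mathrm{Id}.
\]
As $v\perp u$, Pythagoras' theorem and Lemma \ref{hormander} give
\[
\int_\Omega|F|_H^2\,\chi'^2B=\|v\|^2+\eps^2\|u\|^2
\le\int_\Omega|F|_H^2\,\chi''B+\eps^2\|u\|^2 .
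\]
The last integral is finite, since $\chi''B\le(\delta+\eps)A$ by
\eqref{identity}. Subtract it from both sides, add $\eps\int_\Omega|F|_H^2A$, and
use \eqref{identity}. The result is
\[
(1-\eps)\int_\Omega|F|_H^2\,e^\psi\le\eps\,Q(u)\le\eps\,Q(0)\le\eps J .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We may assume that $M$ is Stein. Indeed, let $F$ solve the problem for
$(M\setminus X,S\setminus X)$. Since $h$ is continuous, (a) shows that $F$
extends to $M$ with the same norm. By (b) and the identity theorem, the extension
equals $f$ on all of $S$.

Let $G$ be given by Lemma \ref{abel}. Fix a Stein open set $D\Subset M$, and take
$\eps\in(0,1)$ so small that
$I_\eps:=\int_D|G|_h^2e^{-(1-\eps)\Psi}$ is finite. We claim that there is a
holomorphic section $F$ on $D$ with
\begin{equation}\label{claim}
\int_D|F|_h^2\le\frac{a\,\eps I_\eps}{1-\eps},\qquad
\int_D|F-G|_h^2\,e^{-\Psi}<\infty .
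\end{equation}

\emph{Case} (II). Choose $\sigma\in\mathcal O(M)$ that vanishes on $S$ but not
identically on any component of $M$. Apply Proposition \ref{key} on the Stein
manifold $\Omega=D\setminus\sigma^{-1}(0)$, with $H=he^{-\Psi}$ and $\psi=\Psi$.
Then $J=aI_\eps$, so \eqref{claim} holds on $\Omega$. Being square integrable for
the smooth metric $h$, the section $F$ extends across $\sigma^{-1}(0)$.

\emph{Case} (I). Embed $M$ in $\mathbb C^N$, and let $r$ be a holomorphic
retraction of a neighborhood onto $M$. Convolve $\varphi\circ r$ and
$\Psi\circ r$ with the same radial mollifiers and restrict to $D$. We obtain
smooth functions $\varphi_j$ and $\Psi_j<0$ such that $\varphi_j+\Psi_j$ and
$\varphi_j+(1+\delta)\Psi_j$ are plurisubharmonic, $\varphi_j\to\varphi$
uniformly, and $\varphi_j+\Psi_j\downarrow\varphi+\Psi$. In particular, uniformly
on $D$,
\[
\varphi_j+(1-\eps)\Psi_j=\eps\varphi_j+(1-\eps)(\varphi_j+\Psi_j)
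\ge\varphi+(1-\eps)\Psi-o(1).
\]
Apply Proposition \ref{key} on $D$ with $H=e^{-\varphi_j-\Psi_j}$ and
$\psi=\Psi_j$. The corresponding $J_j$ is at most $(1+o(1))aI_\eps$, and we get
holomorphic sections $F_j$ with
\[
(1-\eps)\int_D|F_j|^2e^{-\varphi_j}\le\eps J_j,\qquad
\eps\int_D|F_j-G|^2e^{-\varphi_j-\Psi_j}\le\delta^2J_j .
\]
By the first bound, a subsequence converges locally uniformly. By Fatou's lemma,
its limit satisfies \eqref{claim}. This proves the claim.

By \eqref{pole}, $e^{-\Psi}$ is not integrable near any point of $S$. Hence the
second part of \eqref{claim} forces $F=G=f$ on $S\cap D$. Now exhaust $M$ by
Stein open sets $D_\nu\Subset M$. By Lemma \ref{abel} and \eqref{claim}, a small
enough $\eps=\eps_\nu$ gives an extension $F_\nu$ of $f|_{S\cap D_\nu}$ to
$D_\nu$ with
\[
\int_{D_\nu}|F_\nu|_h^2\le\Big(1+\frac1\delta\Big)\|f\|_S^2+\frac1\nu .
\]
A subsequence converges locally uniformly on $M$. Its limit extends $f$ and, by
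Fatou's lemma, satisfies the required estimate.\qed

\subsection{Proof of Remark \ref{sharp}}

We use a smooth version of the example in \cite{GZ}. Let $M$ be the unit disc,
$S=\{0\}$ and $f=dz$. For $r>0$ and an integer $p\ge1$ put
\[
\ell=\frac1p\log(|z|^{2p}+r^{2p}),\qquad\varphi=(1+\delta)\ell,\qquad
\Psi=\log|z|^2-\ell .
\]
Both (I) and (II) hold with $h=e^{-\varphi}$. Since $i\,dz\wedge d\bar z$ is twice
Lebesgue measure, $\|f\|_S^2=2\pi r^{-2\delta}$. The weight is radial, so the
extension of least norm is $F=dz$. The substitution $s=|z|^2/r^2$ gives
\[
\frac1{\|f\|_S^2}\int_M|F|_h^2=\int_0^{1/r^2}(1+s^p)^{-(1+\delta)/p}\,ds .
\]
As $r\to0$ and $p\to\infty$, this increases to
$\int_0^\infty\max(1,s)^{-1-\delta}\,ds=1+1/\delta$.\qed

\end{document}
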